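\documentclass[nofootinbib,floatfix,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Barrow Holographic Dark Energy in Saez-Ballester gravity: history and fate of the general Kantowski-Sachs Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Barrow Holographic Dark Energy (BHDE) with the Hubble cutoff in a Kantowski-Sachs Universe governed by Saez-Ballester theory, with no assumption on the metric potentials. Dark energy may have a dissipative anisotropic pressure and may exchange energy with dark matter at the rate $Q=3\beta Hq\rho_D$, $\beta\le0$. For every Barrow exponent $0<\Delta\le1$, we prove that each solution on the branch containing the matter era either approaches de Sitter space or reaches a critical expansion rate in finite time. Without interaction, almost every solution of the second kind ends in a sudden singularity. The de Sitter outcome is possible if and only if $\beta>-\Delta$. We also find the sharp threshold, outside Barrow's range, above which an eternally anisotropic solution appears. Explicit inequalities on present-day data then guarantee a big bang, a single transition from deceleration to acceleration, a single effective phantom crossing and isotropization. An open set of these solutions passes through radiation and matter eras. The late-time classification is extended to all non-tilted Bianchi models.
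\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the Universe~\cite{Riess,Perl} has prompted many models of dynamical dark energy. In Holographic Dark Energy (HDE), the density is tied to an infrared length through the horizon entropy~\cite{Cohen,Li}. Barrow's deformation of the area law~\cite{Barrow} leads to Barrow HDE (BHDE)~\cite{Sari}, which has the same power-law form as Tsallis HDE~\cite{Tavayef}; see~\cite{Review} for a review. With the Hubble cutoff, the flat isotropic model obeys the Dvali-Turner equation~\cite{DT}. Its transition to acceleration and its de Sitter attractor are known~\cite{Tavayef,Huang}.

Much less is established for anisotropic Universes. Following the Tsallis analysis of~\cite{Santhi}, Luciano~\cite{Luciano} reconstructed BHDE in Saez-Ballester Theory (SBT)~\cite{SB} on a Kantowski-Sachs (KS) background~\cite{KS}. That reconstruction assumes the relation $A=B^k$ between the metric potentials, so the ratio of shear to expansion never decays. It also lacks an early decelerated phase, which is the first open problem listed in~\cite{Luciano}. Related studies prescribe the shear, the Hubble rate or the deceleration parameter~\cite{Zadeh,Sob,Raut,Divya}. Decaying anisotropy has been reported for Tsallis models of Bianchi types II, VIII and IX in SBT~\cite{Satya}. We are not aware of a result that describes all solutions of a curved anisotropic BHDE model.

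For a cosmological constant, the benchmark is Wald's no-hair theorem~\cite{Wald}. It does not cover KS models, whose spatial curvature is positive. These may isotropize, recollapse or approach the anisotropic Nariai solution~\cite{Weber,GE,Beyer}. BHDE presents a further difficulty: since its density depends on $H$, the Friedmann constraint degenerates at a critical expansion rate $H_*$. Curvature-induced phantom behavior and a sudden singularity have been reported for Hubble-cutoff HDE in an isotropic braneworld~\cite{Cruz}.

In this work we drop the metric ansatz and classify the KS solutions with $H>H_*$, with and without the interaction used in~\cite{Luciano}. The main tool is a bound on the time average of the squared shear, which forces the curvature to decay despite its unfavorable sign. We then show that the missing decelerated phase follows from the field equations, with no need for additional matter.

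Section~\ref{Model} defines the model. The late-time classification, Theorem~\ref{T1}, is derived in Sec.~\ref{Reco}. Section~\ref{Hist} obtains the whole history from present-day data (Theorem~\ref{T2}), and Sec.~\ref{Conc} contains conclusions and outlook. We set $8\pi G=1$ and the speed of light to unity.

\section{Saez-Ballester Theory and Barrow Holographic Dark Energy}
\label{Model}

\subsection{Saez-Ballester field equations}

For the KS metric
\be
ds^2=dt^2-A^2dr^2-B^2(d\theta^2+\sin^2\theta\,d\varphi^2),
\ee
we write $H_A=\dot A/A$, $H_B=\dot B/B$ and
\be
H=\frac{H_A+2H_B}{3},\quad s=\frac{H_A-H_B}{3},\quad K=\frac1{B^2}.
\ee
The mean scale factor $a\propto(AB^2)^{1/3}$ equals one at a reference time, labeled by the subscript $0$. A prime denotes $d/dN$, with $N=\ln a$, and the deceleration parameter is $q=-1-H'/H$.

With the conventions of~\cite{Luciano}, the scalar in the Lagrangian $R-w\phi^n\phi_{,\gamma}\phi^{,\gamma}$ has density and pressure both equal to $\rho_\phi=-w\phi^n\dot\phi^2/2$. We use $\psi=\int\phi^{n/2}d\phi$ as the field variable. Its equation integrates to $\dot\psi\propto a^{-3}$, so $\rho_\phi\propto a^{-6}$. Either sign of $\rho_\phi$ is allowed until Sec.~\ref{Hist}.

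The other sources are dust $\rho_m$, optional radiation $\rho_r=\rho_{r0}a^{-4}\ge0$, and dark energy $\rho_D$. The latter has radial pressure $\omega_D\rho_D$ and transverse pressure $(\omega_D+\alpha)\rho_D$, where $\alpha$ is the skewness. Setting $p=\omega_D\rho_D+\rho_\phi+\rho_r/3$, the field equations are
\begin{align}
2\dot H_B+3H_B^2+K&=-p,\label{E1}\\
\dot H_A+\dot H_B+H_A^2+H_B^2+H_AH_B&=-p-\alpha\rho_D,\label{E2}
\end{align}
together with the constraint
\be
3H^2-3s^2+K=\rho_m+\rho_r+\rho_\phi+\rho_D.\label{E3}
\ee
We use $\Omega_i=\rho_i/(3H^2)$, $\Omega_K=K/(3H^2)>0$ and $\Sigma=s/H$.

\subsection{Barrow Holographic Dark Energy}

Barrow entropy with the Hubble cutoff gives~\cite{Sari,Luciano}
\be
\rho_D=CH^{2-\Delta},\qquad C>0.
\ee
Barrow's range is $\Delta\le1$. We allow $0<\Delta<2$, which includes further Tsallis models. The dark sectors obey
\begin{align}
\dot\rho_m+3H\rho_m&=Q,\label{Cm}\\
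\dot\rho_D+3H(1+\omega_D)\rho_D+2\alpha\rho_DH_B&=-Q,\label{CD}
\end{align}
with the sign-changing interaction~\cite{Wei,Luciano}
\be
Q=3\beta Hq\rho_D,\qquad\beta\le0.
\ee

Exactly one further relation is needed to close the system. We take
\be
\alpha\rho_D=\nu H(H_A-H_B),\qquad\nu\ge0,\label{skew}
\ee
with $\nu$ constant. For $\nu=0$ the pressure is isotropic, while $\nu>0$ describes a shear viscosity $\nu H/2$.

Equation~\eqref{skew} replaces the two relations imposed in~\cite{Luciano}, namely $A=B^k$ and a $k$-dependent skewness law. Imposing two relations overdetermines the model. Indeed, the metric of~\cite{Luciano} has $V=AB^2=c_1e^{\alpha_0t}+c_2$, with $c_1,\alpha_0,k>0$. At large $V$, the quantities $H,s,q,\rho_D,\rho_\phi$ are power series in $1/V$, whereas $K=V^{-2/(k+2)}$ is a fractional power. By Eq.~\eqref{E3}, $\rho_m'+3\rho_m$ then contains the term $3kK/(k+2)$, which nothing in Eq.~\eqref{Cm} can cancel.

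\section{BHDE reconstruction without a metric ansatz}
\label{Reco}

\subsection{Evolution equations}

The difference of Eqs.~\eqref{E2} and~\eqref{E1}, and the definition of $K$, give
\be
s'=-(3+\nu)s+\frac{K}{3H},\qquad K'=-2(1-\Sigma)K.\label{sK}
\ee
Consequently,
\be
(3s^2-K)'=2K-6(3+\nu)s^2.\label{geo}
\ee
Define $b=-3\beta/(2-\Delta)\ge0$ and
\begin{align}
m&=\rho_m-b\rho_D,\\
F(H)&=3H^2-(1+b)\rho_D,\\
P(H)&=3H^2-(1-\beta)\rho_D=F+\tfrac13b(1+\Delta)\rho_D.\label{P}
\end{align}
Since $q\rho_D=-\rho_D-\rho_D'/(2-\Delta)$, Eqs.~\eqref{Cm} and~\eqref{E3} become
\begin{align}
m'+3m&=-3(P-F)\le0,\label{m}\\
F&=3s^2-K+m+\rho_r+\rho_\phi.\label{con}
\end{align}
Computing $F'+3F$ from Eqs.~\eqref{geo}, \eqref{m} and~\eqref{con}, we obtain
\begin{align}
F'&=-3P(H)-L,\label{master}\\
L&\equiv K+(9+6\nu)s^2+\rho_r+3\rho_\phi.
\end{align}
Equations~\eqref{sK} and~\eqref{master} form a closed system.

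Conversely, any solution of this system with $H,K>0$ reconstructs the full model. We set $B=K^{-1/2}$ and $A\propto a^3K$, take $\rho_m$ from Eq.~\eqref{E3}, and put $\alpha=\nu\Sigma/\Omega_D$ and
\begin{align}
\omega_D&=\omega_{\rm eff}-\beta q-\tfrac23\alpha(1-\Sigma),\\
\omega_{\rm eff}&\equiv-1-\frac{\rho_D'}{3\rho_D}=-1+\tfrac13(2-\Delta)(1+q).\label{weff}
\end{align}
Then Eqs.~\eqref{Cm} and~\eqref{CD} hold. The residuals of Eqs.~\eqref{E1} and~\eqref{E2} coincide by Eq.~\eqref{sK}. The contracted Bianchi identity states that $3H$ times this common residual vanishes, so all field equations are satisfied.

To solve Eq.~\eqref{master} for $H'$, we need
\be
F_H\equiv\frac{dF}{dH}=3HD,\qquad D=2-(2-\Delta-3\beta)\Omega_D.
\ee
This vanishes at
\be
\Omega_D=\Omega_*\equiv\frac{2}{2-\Delta-3\beta},\quad H=H_*\equiv\Big(\frac{C}{3\Omega_*}\Big)^{1/\Delta}.
\ee
We call $H>H_*$ the \emph{regular branch}. It contains every epoch in which dark energy is negligible. On it, $F$ and $P$ increase strictly and without bound. Moreover,
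\be
P(H_*)=-3\kappa H_*^2,\qquad\kappa\equiv\frac{\Delta+\beta}{2-\Delta-3\beta}.\label{kappa}
\ee
The positive zero of $P$,
\be
H_\infty=\left[(1-\beta)C/3\right]^{1/\Delta},
\ee
therefore lies on the regular branch exactly when $\beta>-\Delta$.

\subsection{Late-time behavior}

Barrow's range gives $\kappa\le1$, so it always meets the hypothesis of the following result. No smallness of the data, and no sign of $\rho_m$ or $\rho_\phi$, is assumed.

\begin{theorem}\label{T1}
Let $\kappa<2+\nu$. Every KS solution with $H_0>H_*$ has exactly one of two futures.

(dS) It remains regular for all $t\ge t_0$, and
\be
H\to H_\infty,\quad q\to-1,\quad\Omega_D\to\frac1{1-\beta}.
\ee
Furthermore, $a^2K$ has a finite positive limit, and
\be
\frac{\Sigma}{\Omega_K}\to\frac1{1+\nu},\quad
\frac{H/H_\infty-1}{\Omega_K}\to\frac{-(1-\beta)}{\Delta-(2+3\Delta)\beta}.\label{rates}
\ee

(S) It reaches $H=H_*$ at a finite time $t_s$. There $A$ and $B$ have finite positive limits, $s$ and all densities have finite limits, and $L\to L_s\ge9\kappa H_*^2$. If this inequality is strict, $\dot H$ diverges like $-(t_s-t)^{-1/2}$.

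Alternative (dS) occurs for a non-empty open set of data if $\beta>-\Delta$, and for no data if $\beta\le-\Delta$.
\end{theorem}

\emph{Proof.} Let $[0,N_+)$ be the maximal interval on which the solution is regular.

\emph{i) Averaged shear.} For $E=F-m/3$, Eqs.~\eqref{m}--\eqref{master} give
\be
E'=-2P-6(2+\nu)s^2-2\rho_r-4\rho_\phi.\label{Eprime}
\ee
Both the curvature and the dust have dropped out. By Eq.~\eqref{m}, $m\le m_0a^{-3}\le|m_0|$, and hence $E\ge F-|m_0|/3$. Also, $P\ge P(H_*)$, and $|\rho_\phi|$ is integrable on $N\ge0$. Integration of Eq.~\eqref{Eprime} thus yields
\be
F(H)-F(H_*)+6(2+\nu)\!\int_0^N\!\!s^2d\tilde N\le6\kappa H_*^2N+c,\label{key}
\ee
where $c$ depends only on the initial data.

\emph{ii) Finite $N_+$.} By Eq.~\eqref{key}, $H$ is bounded and $\int|\Sigma|\,dN$ is finite. Equations~\eqref{sK} show that $\ln K$, and then $s$, have finite limits. Hence $F'$ is bounded and $H$ has a limit. This limit is $H_*$, since otherwise the solution could be continued. The elapsed time is at most $N_+/H_*$.

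Since $F$ tends to its infimum, the limit of $F'$ cannot be positive. That limit is $9\kappa H_*^2-L_s$. If it is negative, we use $F_{HH}(H_*)=6\Delta$ to find
\be
3\Delta(H-H_*)^2\sim(L_s-9\kappa H_*^2)\,H_*\,(t_s-t).
\ee
Then $\dot H=HF'/F_H$ diverges as stated. So does the Ricci scalar, which up to sign is $6\dot H+12H^2+6s^2+2K$. This is a sudden singularity in the sense of~\cite{Sudden}.

\emph{iii) Infinite $N_+$: decay of anisotropy.} Now Eq.~\eqref{key} requires $\kappa\ge0$. Together with $H>H_*$ and the Cauchy-Schwarz inequality, it gives
\be
\int_0^N|\Sigma|\,d\tilde N\le\sqrt{\frac{\kappa}{2+\nu}}\,N+O(\sqrt N).
\ee
The coefficient of $N$ is less than one. By Eqs.~\eqref{sK}, $K$ decays exponentially in $N$, and therefore so does $s$. Thus $\Sigma$ is integrable, and $a^2K$ has a finite positive limit. Using the equation for $s$ again, we get $s=O(a^{-2})$. It follows that $L\to0$ and $L/K\to1$.

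\emph{iv) Exclusion of $\kappa=0$.} In this case $b>0$ and $P(H_*)=0$. At large $N$ we have $L>0$, so $F'<-3P<0$ and $H$ is bounded. On a bounded range of $H$, Eq.~\eqref{P} gives $P\ge c_3(H-H_*)$, while $F_H\le c_4(H-H_*)$, with $c_3,c_4>0$. Hence $H'\le-3c_3/c_4$, which contradicts $N_+=\infty$. We conclude that $\kappa>0$, that is, $\beta>-\Delta$.

\emph{v) Convergence.} Outside any interval around $H_\infty$, $|P|$ is bounded away from zero. Since $L\to0$, Eq.~\eqref{master} eventually drives $H$ into that interval and keeps it there. Therefore $H\to H_\infty$, $H'\to0$ and $t\to\infty$.

For the rates, put $v=s/K$ and $u=(H-H_\infty)/K$. Then
\begin{align}
v'&=-(1+\nu+2\Sigma)v+1/(3H),\\
u'&=-(\lambda-2+2\Sigma)u-L/(KF_H),
\end{align}
where
\be
\lambda=\frac{3P(H)}{(H-H_\infty)F_H}\to\lambda_\infty=\frac{3\Delta(1-\beta)}{\Delta+\beta}\ge3
\ee
and $F_H\to3H_\infty(\Delta+\beta)/(1-\beta)$. A solution of $y'=-\gamma y+f$ with $\gamma\to\gamma_\infty>0$ and $f\to f_\infty$ tends to $f_\infty/\gamma_\infty$. This gives Eq.~\eqref{rates}.

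Finally, let $\beta>-\Delta$ and consider the autonomous system for $(H,s,K,\rho_r,\rho_\phi)$. At $(H_\infty,0,0,0,0)$ its Jacobian is triangular, with eigenvalues $-\lambda_\infty$, $-3-\nu$, $-2$, $-4$ and $-6$. This point is a sink, so its basin is open and contains data with $K>0$. \hfill$\square$

\medskip
The threshold $\kappa=2+\nu$ is sharp. Equations~\eqref{sK} and~\eqref{master} admit the constant solution
\be
s=H,\quad K=3(3+\nu)H^2,\quad\Omega_D=\frac{3+\nu}{1-\beta},\label{Nariai}
\ee
with $\rho_r=\rho_\phi=0$. It is of Nariai type: $B$ is constant and $A$ grows exponentially. Since $(1-\beta)\Omega_*=1+\kappa$, it lies on the regular branch exactly when $\kappa>2+\nu$, and it obeys neither (dS) nor (S).

\subsection{Non-interacting model}

For $\beta=\nu=0$ the threshold is $\Delta=4/3$. A cosmological constant, which corresponds to $\Delta=2$, lies above it. All Barrow models lie below it, so their regular branch has no Nariai exception.

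For $\beta=0$ and any $\nu\ge0$, the borderline case $L_s=9\kappa H_*^2$ has measure zero. To see this, fix $\rho_{r0}$ and $\rho_{\phi0}$ and rescale time by $d/d\xi=F_H\,d/dN$. In the coordinates $(H,s,\ln K,N)$ we obtain a vector field that is smooth for all $H>0$, with
\be
dH/d\xi=-3P-L,\qquad dN/d\xi=F_H.\label{desing}
\ee
Since now $P=F$, its divergence is $-(6+\nu)F_H$. The flow therefore preserves the measure
\be
e^{(6+\nu)N}\,dH\,ds\,d(\ln K)\,dN.
\ee
A borderline solution is a non-constant orbit that converges to a zero of the vector field. It is thus not recurrent, and its forward orbit lies in one of a countable family of compact boxes. The points whose forward orbits stay in a given box form a forward-invariant set of finite measure. By Poincar\'e's theorem, almost all of them are recurrent. Hence the borderline orbits form a null set. They also meet the slice $N=0$, $H>H_*$ in a null set, because this slice is transverse to the flow.

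We conclude that \emph{almost every regular non-interacting BHDE solution either approaches de Sitter space or ends in a sudden singularity}.

\subsection{Interacting model}

Sudden singularities occur for an open set of data at every $\beta\le0$. Indeed, the flow~\eqref{desing} crosses $H=H_*$ transversally from above wherever $L>9\kappa H_*^2$.

For $-\Delta<\beta<0$ they coexist with the de Sitter solutions, along which
\be
\rho_m/\rho_D\to-\beta,\qquad\omega_D\to-1+\beta,\qquad\alpha\to0.
\ee
The equation of state is thus asymptotically phantom, although no big rip occurs.

For $\beta\le-\Delta$ and $\rho_\phi\ge0$, we have $L_s>0\ge9\kappa H_*^2$. Then \emph{every} regular solution ends in a sudden singularity. Large negative couplings were disfavored on phenomenological grounds in~\cite{Luciano}. Theorem~\ref{T1} gives an exact limit: a regular eternal future requires $|\beta|<\Delta$.

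\subsection{Other homogeneous geometries}

Consider a non-tilted Bianchi model with the same sources and anisotropic stress $\pi_{ij}=-\nu H\sigma_{ij}$, which is the general form of Eq.~\eqref{skew}. Define $6s^2=\sigma_{ij}\sigma^{ij}$ and $K={}^{(3)}\!R/2$, and let $S_{ij}$ be the trace-free spatial Ricci tensor. The standard evolution equations
\begin{align}
\dot\sigma^i{}_j&=-3H\sigma^i{}_j-S^i{}_j+\pi^i{}_j,\\
\dot K&=-2HK-\sigma^{ij}S_{ij}
\end{align}
reproduce Eq.~\eqref{geo}, and hence Eq.~\eqref{master}.

Now $K\le0$ in types I--VIII, while $K\le{\rm const}\times a^{-2}$ in type IX~\cite{Wald}. Equation~\eqref{geo} also gives
\be
\left[a^2(3s^2-K)\right]'=-6(2+\nu)a^2s^2\le0.
\ee
These bounds imply that $s^2$, $|K|$ and $|L|$ are $O(a^{-2})$, and Eq.~\eqref{master} then bounds $H$ from above. With $H$ and the shear bounded, the spatial metric cannot degenerate in finite time. The solution therefore continues unless $H$ reaches $H_*$.

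For $\beta>-\Delta$, the first argument of step \emph{v)} applies. Thus, for all $0<\Delta<2$, every regular solution either reaches $H_*$ in finite time or has $H\to H_\infty$ and $s,K\to0$. For $\beta<-\Delta$ only the first outcome is possible, because $P\ge P(H_*)>0$. In types I--VIII with $\beta=0$ and non-negative densities, only the second is possible, because Eq.~\eqref{con} gives $F\ge0>F(H_*)$.

\section{Cosmic history and constraints from present data}
\label{Hist}

\subsection{From the big bang to acceleration}

We return to the KS Universe, assume $\rho_\phi\ge0$, and take $t_0$ to be the present time. The quantity
\be
\ell=\frac{L}{3H^2}=\Omega_K+(3+2\nu)\Sigma^2+\Omega_r+3\Omega_\phi
\ee
collects the contributions that are small today. Equation~\eqref{master} can be written in either of the forms
\begin{align}
D(1+q)&=3\left[1-(1-\beta)\Omega_D\right]+\ell,\label{q1}\\
Dq&=1+\ell-(1+\Delta)\Omega_D.\label{q2}
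\end{align}
From Eqs.~\eqref{sK} we also find
\begin{align}
L'+2L={}&(2+\nu)\left[4sK/H-6(3+2\nu)s^2\right]\nonumber\\
&-2\rho_r-12\rho_\phi.
\end{align}
Maximizing over $s$, and using $(2+\nu)/(3+2\nu)\le2/3$ and $K\le L$, we obtain
\be
L'+2L\le\frac{4L^2}{9H^2}.\label{Lineq}
\ee

\begin{theorem}\label{T2}
Let $0<\Delta\le1$, $-\Delta<\beta\le0$, $\nu\ge0$ and $\rho_\phi\ge0$. Suppose that
\begin{gather}
\frac{1+\ell_0}{1+\Delta}<\Omega_{D0}<\frac1{1-\beta},\label{h1}\\
\ell_0<3\min\{\kappa,\tfrac12\}\left(\Omega_{D0}/\Omega_*\right)^{2/\Delta}.\label{h2}
\end{gather}
Then the following statements hold.

(1) The solution begins a finite time ago, with $a\to0$, $H\to\infty$, $\Omega_D\to0$ and $\liminf q\ge1/2$.

(2) The parameter $q$ vanishes exactly once. This happens in the past, and $q$ changes from positive to negative.

(3) The parameter $\omega_{\rm eff}$ equals $-1$ exactly once. This happens in the future, and the crossing is from above.

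(4) The future is of type (dS).
\end{theorem}

\emph{Proof.} The hypotheses mean that $q_0<0$, $H_0>H_\infty>H_*$ and $L_0<9H_*^2\min\{\kappa,1/2\}$. By Eq.~\eqref{master}, $H'<0$ whenever $H\ge H_\infty$. Hence $H\le H_0$ in the future and $H\ge H_0$ in the past. We write Eq.~\eqref{q2} as
\be
3H^2Dq=L-G(H),\qquad G=(1+\Delta)\rho_D-3H^2.
\ee

\emph{i) The future.} By Eq.~\eqref{Lineq}, $L'<0$ as long as $L<9H_*^2/2$. So $L$ decreases for all $N\ge0$ and stays below $L_0<9\kappa H_*^2$. This excludes (S) and proves (4).

On the regular branch $(2-\Delta)\Omega_D<2$, and therefore
\be
G_{HH}=3(1-\Delta^2)(2-\Delta)\Omega_D-6<0.
\ee
Both $G(H_*)=9\kappa H_*^2$ and $G(H_0)$ exceed $L_0$. By concavity, $G>L_0\ge L$ on $[H_*,H_0]$. Thus $q<0$ for all $N\ge0$.

At a future zero of $H'$, Eq.~\eqref{master} gives $F_HH''=-L'>0$, so there is at most one such zero. There is at least one, because $H_0>H_\infty$ and, by Eq.~\eqref{rates}, $H$ approaches $H_\infty$ from below. Since $H'<0$ in the past, Eq.~\eqref{weff} yields (3).

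\emph{ii) The past.} Here $\Omega_D\le\Omega_{D0}$ and $D_0\le D<2$. Equation~\eqref{q1} gives
\be
2(1+q)\ge\delta+3\Sigma^2,\quad\delta=3\left[1-(1-\beta)\Omega_{D0}\right]>0.\label{past}
\ee
It follows that
\be
(\ln\Omega_K)'=2(q+\Sigma)\ge3\Sigma^2+2\Sigma-2\ge-7/3.
\ee
Thus $\Omega_K$ is bounded on bounded intervals of $N\le0$. On such intervals $\Omega_m$ is bounded below, since Eq.~\eqref{m} gives
\be
\rho_m\ge m\ge m_0a^{-3}\qquad(N\le0).\label{mpast}
\ee
The constraint~\eqref{E3} now bounds $\Sigma$ and $\ell$, and Eq.~\eqref{q1} bounds $q$. Hence $\ln H$, $\ln K$ and $s$ remain finite, and the solution extends to $N\to-\infty$.

By Eq.~\eqref{past}, $H\ge H_0a^{-\delta/2}$. The age $\int_{-\infty}^0dN/H$ is therefore finite, and $\Omega_D\to0$. Equation~\eqref{q2} completes the proof of (1).

\emph{iii) The transition.} By (1) and $q_0<0$, $q$ has a zero in the past. At any such zero, $H'=-H$ and $(1+\Delta)\Omega_D=1+\ell$. Since $\Omega_D<1$, this implies $\ell<\Delta\le1$. Using Eq.~\eqref{Lineq}, we find
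\begin{align}
(L-G)'&=L'+2L-\Delta(L+3H^2)\nonumber\\
&\le H^2\left[4\ell^2-3\Delta(1+\ell)\right]<0.
\end{align}
Every zero is thus a downward crossing, so there is only one. This proves (2). \hfill$\square$

\medskip
Since $(a^3\rho_m)'=3\beta qa^3\rho_D$, the comoving dust mass is smallest at the transition. Hence $\rho_m$ is always positive if it is positive there. By Eq.~\eqref{mpast}, a sufficient condition is $\Omega_{m0}>b\,\Omega_{D0}$, which for $\beta=0$ is simply $\Omega_{m0}>0$.

\subsection{Radiation and matter eras}

Fix $\Delta,\beta,\nu$ as in Theorem~\ref{T2}, a value $\Omega_{D0}$ strictly between $1/(1+\Delta)$ and $1/(1-\beta)$, and $0<\epsilon<1$. We claim that a non-empty open set of data $(K_0,s_0,\rho_{r0},\rho_{\phi0})$ satisfies Theorem~\ref{T2} and has the following further properties. The dust density is always positive. The solution passes through an epoch with $\Omega_r>1-\epsilon$, and then one with $\Omega_m>1-\epsilon$, before it accelerates. From the first of these epochs onwards, $|\Sigma|<\epsilon$.

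Start from the limit $\ell\equiv0$. There $\Omega_D'=\Delta(1+q)\Omega_D$ and Eq.~\eqref{q1} integrate to
\be
a^{3\Delta}\propto\Omega_D^2\left[1-(1-\beta)\Omega_D\right]^{-\frac{\Delta+\beta}{1-\beta}}.\label{flat}
\ee
This solution has $\Omega_m=1-\Omega_D>0$. At some $N_m<0$ it has $\Omega_m>1-\epsilon$ and $q>0$. By continuous dependence on the data, these inequalities, including $\Omega_m>0$ on $[N_m,0]$, survive the addition of a small $\rho_{r0}>0$.

With $K=s=\rho_\phi=0$, the argument of step \emph{ii)} still extends the solution to $N\to-\infty$, where $\Omega_D\to0$. Suppose that $\Omega_r\le1-\epsilon$ for all $N<N_m$. Equation~\eqref{q1} would then give
\be
(\ln\Omega_r)'=2(1+q)-4=\Omega_r-1+o(1)\le-\epsilon/2
\ee
at large negative $N$, so that $\Omega_r\to\infty$, a contradiction. Hence $\Omega_r>1-\epsilon$ at some $N_r<N_m$.

Finally, take $K_0>0$, $\rho_{\phi0}>0$ and $|s_0|$ small. Continuous dependence on $[N_r,0]$ preserves all these inequalities and keeps $|\Sigma|<\epsilon$. The transition lies in $[N_m,0]$, so $\rho_m$ is always positive. For $N\ge0$ we have $9\Sigma^2\le L_0/H_*^2$, which can be made arbitrarily small. This proves the claim.

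\subsection{Parameter values}

Table~\ref{Tab} evaluates the closed formulas for $\Omega_{D0}=0.7$. These are illustrations, not fits. They show that Theorem~\ref{T2} covers curvature and shear contributions well above the percent level.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
\,$\Delta$\, & $\beta$ & \,Theorem~\ref{T2} applies if\, & $q_0$ & $z_t$\\
\hline\hline
$1/2$ & $0$ & $\ell_0<0.05$ & \,$-0.05$\, & \,$0.11$\,\\
\hline
$1$ & $0$ & $\ell_0<0.18$ & $-0.31$ & $0.48$\\
\hline
$1$ & \,$-1/4$\, & $\ell_0<0.40$ & $-0.52$ & $0.56$\\
\hline
\end{tabular}
\caption{Examples with $\Omega_{D0}=0.7$. The values of $q_0$ and of the transition redshift $z_t$ refer to $\ell_0\to0$ and follow from Eqs.~\eqref{q2} and~\eqref{flat}.}
\label{Tab}
\end{table}

Combining Eqs.~\eqref{E3} and~\eqref{q2} also gives
\be
Dq=(4+2\nu)\Sigma^2+\Omega_m+2\Omega_r+4\Omega_\phi-\Delta\Omega_D.
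\ee
On the regular branch with $\rho_\phi\ge0$, present acceleration therefore requires
\be
\Delta>\Omega_{m0}/\Omega_{D0}.
\ee
This is the condition of the flat isotropic model, and we see that curvature, shear and interaction cannot relax it. For $\Omega_{m0}=0.3$ and $\Omega_{D0}=0.7$ it reads $\Delta>3/7$. The value $\Delta\simeq0.07$, fitted in~\cite{Luciano} to the ansatz-based metric, is thus excluded in the present setting.

\section{Conclusions and Outlook}
\label{Conc}

We have replaced the special KS metric of~\cite{Luciano} by a classification of all solutions on the regular branch, for isotropic or viscous BHDE in SBT. In Barrow's range, every solution that remains regular forever becomes isotropic, and such solutions exist precisely when $\beta>-\Delta$. Under conditions~\eqref{h1} and~\eqref{h2}, the Universe starts from a big bang, decelerates, and makes a single transition to permanent acceleration. This also holds without radiation, so the decelerated phase sought in~\cite{Luciano} needs no extra degrees of freedom. Since the conditions are strict inequalities, this history is nonlinearly stable under small changes of the KS data with $\rho_r,\rho_\phi\ge0$.

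Some questions lie beyond these results:
\begin{itemize}
\item[-] Our stability statements concern homogeneous perturbations only. We do not claim positivity of the ratio $\dot p_D/\dot\rho_D$ used in~\cite{Luciano}. For $\beta=\nu=0$ it equals $-1-\rho_D''/(3\rho_D')$ and changes sign through a pole at the phantom crossing. It need not be a propagation speed, and inhomogeneous modes require a specified completion of the model, for instance of the kind used in~\cite{DeFelice}.
\item[-] We have not studied continuation beyond $H=H_*$, the branch $H<H_*$, or skewness laws other than Eq.~\eqref{skew}.
\item[-] Quantitative viability requires a likelihood analysis. Equations~\eqref{sK} and~\eqref{master} provide the background for it.
\end{itemize}

\end{document}
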